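\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\claim}[1]{\par\smallskip\noindent\emph{Claim #1.}}

\title[The Ghys--Margulis alternative on Suslinian continua]{The Ghys--Margulis alternative for group actions on Suslinian continua}
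\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a group acting by homeomorphisms on a Suslinian continuum preserves a
probability measure or contains a nonabelian free subgroup. This extends the
Ghys--Margulis alternative from the circle, dendrites and regular curves to a class
which contains every rational curve and requires no local connectedness. We also
describe the dynamics on a minimal set without an invariant probability. Up to an
almost one-to-one extension and a subgroup of finite index, it is a finite union of
finite covers of extremely proximal systems, and it carries a unique stationary
measure. These results do not reduce to the circle and dendrites: a Coxeter group
with a finite orbit in every action on those spaces acts minimally, and without an
invariant probability, on a rational curve.
\end{abstract}

\maketitle

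\section{Introduction}

\subsection{Background.}
Groups in this paper are discrete and act by homeomorphisms. By a \emph{continuum} we
mean a nonempty compact connected metric space. A nondegenerate continuum is
\emph{Suslinian} if it contains no uncountable family of pairwise disjoint
nondegenerate subcontinua. It is a \emph{rational curve} if it has a basis of open
sets with countable boundaries, and a \emph{regular curve} if these boundaries can be
taken finite. Graphs and dendrites are totally regular, and the classical hierarchy
of curves continues with the implications
\begin{multline*}
\text{totally regular}\ \Rightarrow\ \text{regular}\ \Rightarrow\
\text{hereditarily locally connected}\\
\Rightarrow\ \text{rational}\ \Rightarrow\ \text{Suslinian}.
\end{multline*}

Margulis \cite{Mar}, confirming a conjecture of Ghys, proved that a group acting on
the circle preserves a probability measure or contains a nonabelian free subgroup.
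The proof of Ghys \cite{Ghys} shows moreover that a minimal circle action is either
conjugate to an isometric action or a finite cover of an extremely proximal one. The
alternative was obtained for dendrites and local dendrites by Duchesne and Monod
\cite{DM}, and for minimal actions on totally regular curves by Shi, Xu and Ye
\cite{SXY}. An extension of the latter result to non-minimal actions is due to Xu;
see \cite[Section 1]{SWY}. Malicet and Militon \cite{MM} treated locally monotonic
homeomorphisms of compact subsets of the line. Recently Shi, Wang and Yu
\cite[Theorem 7.6]{SWY} proved the alternative for every minimal set on a regular
curve. They also classified the minimal sets with an invariant probability. For
minimal sets without one, their results describe the space when it has infinitely
many components, but do not determine the action.

The proofs for regular curves depend on local connectedness and on neighborhoods with
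finite boundary. A Suslinian continuum may have neither. The known dynamical
restrictions in this class concern single homeomorphisms or groups of slow growth.
Kato \cite{Kato} excluded expansive homeomorphisms, and Liang, Shi, Xie and Xu
\cite{LSXX} excluded expansive actions of groups of subexponential growth. Lipham
\cite{Lip} has just proved the Seidler--Kato conjecture that every homeomorphism has
zero entropy.

\subsection{Main results.}
Our first theorem establishes the alternative for the whole hierarchy. To our
knowledge it is new already for rational curves.

\begin{theoremA}
Let a group $G$ act on a Suslinian continuum $X$, and let $M\subset X$ be a minimal
set which supports no invariant Borel probability measure. Then there is a finite set
$A\subset M$ such that, for every neighborhood $U$ of $A$ in $M$, some $g\in G$
satisfies $g(M\setminus U)\subset U$. The image of $G$ in $\Homeo(M)$ contains a
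nonabelian free subgroup. In particular, $G$ preserves a probability measure on $X$ or
contains a nonabelian free subgroup.
\end{theoremA}

The Suslinian hypothesis cannot be weakened to dimension one; see
Subsection~\ref{subsec:join}. The next theorem is the counterpart of the covering
theorem of Ghys. An action on an infinite compact space is \emph{extremely proximal}
if each proper closed subset has a translate inside each nonempty open subset.

\begin{theoremB}
Let $M$ be as in Theorem A. There are factor maps of minimal $G$-systems
\[
M\longleftarrow M^*\longrightarrow N,
\]
the first almost one-to-one and the second a finite covering, with the following
property. The space $N$ is a disjoint union of clopen sets $N_1,\dots,N_q$ which are
permuted transitively by $G$, and the stabilizer of $N_i$ acts extremely proximally on
$N_i$. If $M$ is connected, then $q=1$.
\end{theoremB}

On a regular curve one always has $q=1$. On rational curves, every number of pieces
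and every number of sheets can occur.

The third result concerns random walks. For the circle, uniqueness of the stationary
measure is a theorem of Deroin, Kleptsyn and Navas \cite{DKN}.

\begin{theoremC}
Let $M$ be as in Theorem A, with $G$ countable. Let $\mu$ be a probability measure on
$G$ whose support generates $G$ as a semigroup. Then $M$ carries exactly one
$\mu$-stationary probability $\nu$. There is an integer $r$, independent of $\mu$,
such that for almost every path $(w_n)$ of the $\mu$-random walk, $w_n\nu$ converges
to the uniform measure on a set of $r$ points.
\end{theoremC}

One might hope to prove Theorem A by associating to the given action an action of the
same group on the circle or on a dendrite. The last theorem rules this out.

\begin{theoremD}
There is a finitely generated group which acts minimally on a rational curve without
an invariant probability, although each of its actions on a dendrite has a fixed point
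and each of its actions on the circle has finite image.
\end{theoremD}

\subsection{Outline of the proofs.}
We use the transfinite derivative on families of subcontinua introduced by Kato
\cite{Kato}. The main new step is to stop the derivation at the first stage at which
some point of $M$ lies in no surviving nondegenerate continuum. Short chains of
surviving continua define a closed invariant relation $E$ on $M$, which is trivial at
generic points. When this stage is a successor, the family at the preceding stage has
two complementary properties. It is large enough to join nearby points of $M$ by short
chains, which replaces local connectedness. It is small enough to contain only
boundedly many disjoint chains between two $E$-unrelated closed sets, which replaces
finite boundaries. Limit stages need a separate and simpler argument.

Given $E$, the proof of Theorem A follows the scheme of \cite[Section 7]{SWY}, which
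goes back to Margulis: a proximal system of measures has atoms, the atoms give a finite
attracting set, and this set is used for ping-pong. Two points need new arguments. The
points at which $E$ is nontrivial must be shown to be negligible, and the repelling
sets which arise need not be finite. For Theorem B we prove an exchange property for
the attracting sets of least cardinality, which splits them into canonical blocks.
Theorem C combines $E$ with Furstenberg's limit measures. The curve in Theorem D is
obtained from the limit set of a reflection group by collapsing the traces of the
walls.

\subsection{Organization of the paper.}
Section 2 collects the preliminaries. The relation $E$ is constructed in Section 3,
and Theorem A is proved in Section 4. Section 5 contains the proofs of Theorems B
and C. Section 6 is devoted to examples, including Theorem D. In Section 7 we derive
restrictions on the acting group and state a question.

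\section{Preliminaries}

\subsection{Group actions and probability measures.}
A \emph{system} is a nonempty compact metric space with an action of $G$. It is
\emph{minimal} if every orbit is dense. An infinite minimal system has no isolated
point. A \emph{factor map} is a continuous surjection commuting with the actions. A
factor map of minimal systems is \emph{almost one-to-one} if some fiber is a
singleton; the fibers over a residual set are then singletons. Points $x,y$ are
\emph{proximal} if $\inf_g d(gx,gy)=0$, and a system is proximal if all its pairs are.

Convergence of compact sets refers to the Hausdorff metric. The space $\mathcal P(M)$
of Borel probability measures on $M$ has the weak$^*$ topology. For a relation
$R\subset M\times M$ we write $R[x]=\{y:(x,y)\in R\}$.

The following standard lemma is a form of the escaping lemma of \cite{SXY}.

\begin{lemma}\label{lem:escape}
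Let $M$ be an infinite minimal system and let $\Omega\subset M$ be residual.
\begin{enumerate}
\item[(1)] If $\pi\colon Z\to M$ is a factor map and $Z$ is minimal, then
$\pi^{-1}(\Omega)$ is residual.
\item[(2)] For every finite $F\subset M$ there are $g_n\in G$ such that, for each
$x\in F$, the sequence $g_nx$ converges to a point of $\Omega$.
\item[(3)] For all finite $F,F'\subset M$ there is $g\in G$ with
$gF\cap F'=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a closed set $C\subset Z$ has interior, finitely many translates of $\pi(C)$ cover
$M$, so $\pi(C)$ has interior. Hence preimages of dense open sets are dense, which
gives (1). For (2), regard $F$ as a point of a power of $M$, take a minimal subset of
its orbit closure, and apply (1) to the coordinate projections. For (3), apply (2)
with $\Omega=M\setminus F'$.
\end{proof}

\begin{lemma}\label{lem:glasner}
If a system $M$ has no invariant probability, then $\mathcal P(M)$ contains a minimal
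proximal subsystem $\Theta$ with more than one point. For any
$\theta_0,\dots,\theta_p\in\Theta$ there are $g_n\in G$ with
$g_n\theta_i\to\theta_0$ for all $i$.
\end{lemma}

\begin{proof}
Choose a minimal nonempty closed convex invariant subset of $\mathcal P(M)$. The
closure $\Theta$ of its set of extreme points is minimal and strongly proximal, hence
proximal \cite[Chapter III, Theorem 2.3]{Gl}. By hypothesis it is not a singleton.
Proximality and induction on $p$ show that the orbit closure of
$(\theta_0,\dots,\theta_p)$ meets the diagonal. By minimality it contains the diagonal.
\end{proof}

\subsection{Derived families of continua.}
Let $X$ be a Suslinian continuum, and let $C(X)$ be the compact space of its
subcontinua. The \emph{width} of a family of continua is the supremum of the
cardinalities of its finite pairwise disjoint subfamilies. For a closed set
$\cS\subset C(X)$, put
\[
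\cS'=\{K\in\cS:\text{ every neighborhood of $K$ in $\cS$ has infinite width}\}.
\]
Define $\cS_0=C(X)$, $\cS_{\beta+1}=\cS_\beta'$, and
$\cS_\beta=\bigcap_{\gamma<\beta}\cS_\gamma$ for limit ordinals $\beta$. Each
$\cS_\beta$ is closed, contains all singletons, and is invariant under $\Homeo(X)$.
Apart from the presence of the singletons, these are the families of Kato \cite{Kato};
see also \cite{LSXX}. Part (2) of the next lemma is due to him. We include the proofs.

\begin{lemma}\label{lem:derived}
The following statements hold.
\begin{enumerate}
\item[(1)] Every compact subset of $\cS_\beta\setminus\cS_{\beta+1}$ has finite width.
\item[(2)] Some $\cS_\beta$ consists only of singletons.
\item[(3)] Let $K\in\cS_\beta$, let $V\subset X$ be open, and let $x\in K\cap V$. If
$K\not\subset V$, there is $L\in\cS_\beta$ with $x\in L\subset K\cap\overline V$ and
$L\not\subset V$.
\end{enumerate}
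\end{lemma}

\begin{proof}
(1) follows from compactness, since width is finitely subadditive.

(2) The decreasing sequence $(\cS_\beta)$ stabilizes at a family $\cS=\cS'$. Suppose
that $\mathcal U=\{K\in\cS:\operatorname{diam}K>\varepsilon\}$ is nonempty for some
$\varepsilon>0$. Every nonempty open subset of $\mathcal U$ has two disjoint members.
It therefore contains the closures of two nonempty open sets such that each member of
the first closure is disjoint from each member of the second. Iteration and
compactness give uncountably many pairwise disjoint nondegenerate continua, a
contradiction.

(3) Let $\cL_\beta$ be the compact set of all $L\in\cS_\beta$ with the required
properties. We show by induction that it is nonempty. For $\beta=0$ this is the
boundary bumping theorem \cite[Theorem 5.4]{Nad}, applied in $K$. At a limit ordinal it
follows from compactness.

Suppose that $K\in\cS_{\beta+1}$ and $\cL_{\beta+1}=\emptyset$. Then
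$K\not\subset\overline V$, since otherwise $L=K$ would do. The set $\cL_\beta$ has a
compact neighborhood $\mathcal N$ in $\cS_\beta$ which misses $\cS_{\beta+1}$. Let $k$
be its width. For each $n$ choose pairwise disjoint
$K_{n,0},\dots,K_{n,k}\in\cS_\beta$ within distance $1/n$ of $K$, and choose
$x_{n,i}\in K_{n,i}$ with $x_{n,i}\to x$. For large $n$, the induction hypothesis gives
$L_{n,i}\in\cS_\beta$ with $x_{n,i}\in L_{n,i}\subset K_{n,i}\cap\overline V$ and
$L_{n,i}\not\subset V$. All limit points of the sequences $(L_{n,i})_n$ lie in
$\cL_\beta$. For large $n$, the $k+1$ disjoint continua $L_{n,i}$ thus belong to
$\mathcal N$, which is impossible.
\end{proof}

\section{A closed invariant relation on a minimal set}

In this section $G$ acts on a Suslinian continuum $X$, and $M\subset X$ is an infinite
minimal set. The next theorem contains all the information about $X$ that is used in
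the proofs of Theorems A, B and C.

\begin{theorem}\label{thm:E}
There is a closed, invariant, reflexive and symmetric relation $E\subset M\times M$
with the following properties.
\begin{enumerate}
\item[(E1)] The set $M_0=\{x\in M:E[x]=\{x\}\}$ is a dense $G_\delta$.
\item[(E2)] The set $M\setminus M_0$ is covered by countably many sets $E[x]$.
\item[(E3)] Let $B_0,B_1\subset M$ be nonempty closed sets with
$(B_0\times B_1)\cap E=\emptyset$, and let $(g_n)$ be a sequence in $G$. Then
\[
\{y\in M:\dist(y,g_nB_0)\to0\text{ and }\dist(y,g_nB_1)\to0\}
\]
is covered by finitely many sets $E[x]$.
\end{enumerate}
\end{theorem}

\subsection{Construction of the relation.}
A \emph{$\beta$-chain} is a sequence $(K_1,\dots,K_6)$ of members of $\cS_\beta$ in
which consecutive terms intersect. It \emph{joins} two given points or sets if $K_1$
meets the first and $K_6$ meets the second. A shorter sequence is made into a chain by
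repeating a term. Let $E_\beta$ be the set of pairs of points of $M$ joined by a
$\beta$-chain. The $\beta$-chains form a compact subset of $C(X)^6$. Hence $E_\beta$ is
closed, and $E_\beta=\bigcap_{\gamma<\beta}E_\gamma$ when $\beta$ is a limit. Each
$E_\beta$ is invariant, reflexive and symmetric.

By Lemma~\ref{lem:derived}(2), there is a least ordinal $\alpha$ such that some point
$a\in M$ belongs to no nondegenerate member of $\cS_\alpha$. We fix such a point. Since
$X\in\cS_0$, we have $\alpha>0$. Put
\[
E=E_\alpha .
\]
For every $\beta$, fix a maximal pairwise disjoint family $\cK_\beta$ of nondegenerate
members of $\cS_\beta$ meeting $M$. It is countable because $X$ is Suslinian. Every
nondegenerate member of $\cS_\beta$ which meets $M$ intersects a member of $\cK_\beta$.

\begin{lemma}\label{lem:below}
Let $\beta<\alpha$.
\begin{enumerate}
\item[(1)] Every point of $M$ has a neighborhood $W$ in $M$ with
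$W\times W\subset E_\beta$.
\item[(2)] There is $\delta>0$ such that every point of $M$ lies in a member of
$\cS_\beta$ of diameter at least $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the choice of $\alpha$, every point of $M$ lies in a nondegenerate member of
$\cS_\beta$. For $K\in\cK_\beta$, consider the points of $M$ lying in a member of
$\cS_\beta$ which meets $K$. These countably many closed sets cover $M$, so one of them
contains a nonempty open subset $W$ of $M$. Any two points of $W$ are joined by three
members of $\cS_\beta$. The translates of $W$ cover $M$, which proves (1).

Similarly, for some $n$, the points lying in a member of $\cS_\beta$ of diameter at
least $1/n$ form a closed set with interior in $M$. Finitely many of its translates
cover $M$. Uniform continuity of the finitely many homeomorphisms involved gives (2).
\end{proof}

\subsection{Local connections at a successor stage.}
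For $y\in M$, let $\St(y)\subset X$ be the union of the members of $\cS_\alpha$
containing $y$. This set is compact, and $\St(gy)=g\St(y)$. The set-valued map $\St$
has closed graph, and $\St(a)=\{a\}$.

\begin{lemma}\label{lem:local}
Suppose that $\alpha=\beta+1$. Let $y\in M$, and let $V\subset X$ be an open set
containing $\St(y)$. Then $y$ has a neighborhood $W$ in $M$ such that any two points of
$W$ are joined by a $\beta$-chain whose terms lie in $V$.
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma~\ref{lem:below}(2), and let $O$ be the open ball in $X$ of
radius $\delta/3$ about $a$. Choose $g\in G$ with $gy$ so close to $a$ that
$\St(gy)\subset O$. Then choose an open set $V_1$ with
\[
\St(y)\subset V_1\subset\overline{V_1}\subset V\cap g^{-1}O .
\]
Consider the compact family
\[
\cL=\{L\in\cS_\beta:L\subset\overline{V_1},\ L\not\subset V_1\}.
\]
Every $z\in M\cap V_1$ lies in a member of $\cL$. Indeed, $gz$ lies in a member $K$ of
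$\cS_\beta$ of diameter at least $\delta$. Then $K\not\subset O$, and
Lemma~\ref{lem:derived}(3) applies to $g^{-1}K$ and $V_1$.

No member of $\cL\cap\cS_\alpha$ contains $y$, because $\St(y)\subset V_1$. The union
of these members is compact. Hence it misses some closed neighborhood
$W_0\subset V_1$ of $y$ in $M$. The family
$\cL_0=\{L\in\cL:L\cap W_0\neq\emptyset\}$ is a compact subset of
$\cS_\beta\setminus\cS_{\beta+1}$, so it has finite width. Let $L_1,\dots,L_p$ be a
maximal pairwise disjoint subfamily. The closed sets
\[
W_j=\{z\in W_0: z\text{ lies in a member of $\cL_0$ which meets }L_j\},
\qquad 1\le j\le p,
\]
cover $W_0$. Obtain $W$ from $W_0$ by deleting those $W_j$ which do not contain $y$.
This is a neighborhood of $y$. Each point of $W$ lies in some $W_j$ together with $y$,
and so is joined to $y$ by three members of $\cL_0$. Two points of $W$ are therefore
joined by six.
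\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
A point of $M$ lying in no nondegenerate member of $\cS_\alpha$ belongs to $M_0$. Thus
$a\in M_0$. The set $M_0$ is invariant, hence dense, and it is a $G_\delta$ because $E$
is closed. This is (E1).

For each $K\in\cK_\alpha$ choose $x_K\in K\cap M$. A point of $M\setminus M_0$ lies in
a nondegenerate member of $\cS_\alpha$, and this member meets some $K\in\cK_\alpha$.
The point then belongs to $E[x_K]$. This is (E2).

Let $D$ be the set in (E3). Suppose first that $\alpha$ is a limit. By compactness,
$B_0\times B_1$ misses $E_\beta$ for some $\beta<\alpha$, and so does
$g_nB_0\times g_nB_1$ for every $n$. Lemma~\ref{lem:below}(1) shows that $D$ is empty.

Now suppose that $\alpha=\beta+1$. The $\beta$-chains joining $B_0$ to $B_1$ form a
compact set, and none of them is an $\alpha$-chain. There is consequently $\eta>0$ such
that each of them has a term in the compact family
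\[
\{K\in\cS_\beta:\dist(K,\cS_\alpha)\ge\eta\}.
\]
Let $k$ be the width of this family, which is finite by Lemma~\ref{lem:derived}(1).
There cannot be $k+1$ $\beta$-chains joining $B_0$ to $B_1$ whose unions are pairwise
disjoint. By invariance of $\cS_\beta$, the same bound holds for $gB_0$ and $gB_1$, for
every $g\in G$.

Assume that $D$ contains points $y_0,\dots,y_k$ with $(y_i,y_j)\notin E$ for $i\ne j$.
The compact sets $\St(y_i)$ are then pairwise disjoint. Choose pairwise disjoint open
sets $V_i\supset\St(y_i)$, and let $W_i$ be the neighborhood of $y_i$ given by
Lemma~\ref{lem:local}. For large $n$, every $W_i$ meets both $g_nB_0$ and $g_nB_1$. So
every $V_i$ contains a $\beta$-chain joining these two sets, contrary to the bound. A
maximal set of pairwise unrelated points of $D$ thus has at most $k$ elements, and the
corresponding sets $E[x]$ cover $D$.
\end{proof}

By symmetry, $E[x]\cap M_0\subset\{x\}$. Hence every $E[x]$ is nowhere dense. We shall
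often use (E3) in the following form.

\begin{corollary}\label{cor:graphs}
Suppose that the graphs of $g_n|_M$ converge to $R\subset M\times M$. There is a
countable union $D$ of sets $E[y]$ such that $R[x]\times R[x]\subset E$ for every
$x\in M\setminus D$.
\end{corollary}

\begin{proof}
Fix a countable family of closed subsets of $M$ whose interiors form a basis. Let
$z_0,z_1\in R[x]$ and $(z_0,z_1)\notin E$. The family contains neighborhoods $B_i$ of
$z_i$ with $(B_0\times B_1)\cap E=\emptyset$, and $\dist(x,g_n^{-1}B_i)\to0$ for
$i=0,1$. Apply (E3) to $(g_n^{-1})$ and to each of the countably many such pairs.
\end{proof}

\section{The free subgroup alternative}

In Sections 4 and 5, $M$ is a minimal set of an action on a Suslinian continuum, and
$M$ supports no invariant probability. In particular it is infinite. We keep the
notation $E$ and $M_0$ of Theorem~\ref{thm:E}. All neighborhoods are now taken in $M$.

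Call a nonempty finite set $A\subset M$ \emph{attracting} if every finite subset of $M$
has a translate in every neighborhood of $A$. A translate of an attracting set is
attracting. So is any finite set which is a limit of attracting sets.

\begin{proposition}\label{prop:attr}
There is an attracting set contained in $M_0$.
\end{proposition}

\begin{proof}
Let $\Theta\subset\mathcal P(M)$ be given by Lemma~\ref{lem:glasner}.

\claim{1} Some member of $\Theta$ has an atom. Suppose otherwise. Given
$\theta\in\Theta$ and $x\in M$, choose $g_n$ such that $g_nx$ converges to a point
$b\in M_0$ and $g_n\theta$ converges to some $\theta_1\in\Theta$. As $E$ is closed and
invariant, $g_nE[x]\to\{b\}$. Hence $\theta(E[x])\le\theta_1(\{b\})=0$. By (E2), every
member of $\Theta$ is concentrated on $M_0$.

Take distinct $\theta,\theta'\in\Theta$, and choose $g_n$ such that $g_n\theta$ and
$g_n\theta'$ have a common limit $\theta''\in\Theta$. Passing to a subsequence, assume
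that the graphs of $g_n|_M$ converge to $R$, and that the measures
$(\mathrm{id},g_n)_*\theta$ and $(\mathrm{id},g_n)_*\theta'$ converge to $\lambda$ and
$\lambda'$. Both limits are supported on $R$. Their first marginals are $\theta$ and
$\theta'$, and both have second marginal $\theta''$.

Apply Corollary~\ref{cor:graphs} to $(g_n^{-1})$. The resulting set $D$ satisfies
$\theta''(D)=0$. Distinct points of $M_0$ are not $E$-related, so for $z\notin D$ there
is at most one $x\in M_0$ with $(x,z)\in R$. Thus $\lambda$ and $\lambda'$ are
concentrated on the Borel set $R\cap\bigl(M_0\times(M\setminus D)\bigr)$, on which the
second projection is injective. An injective Borel map between standard Borel spaces
sends Borel sets to Borel sets. It follows that $\lambda=\lambda'$, and so
$\theta=\theta'$. This contradiction proves the claim.

\claim{2} There is an attracting set. Choose $c>0$ for which
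\[
Q=\{(\theta,x)\in\Theta\times M:\theta(\{x\})\ge c\}
\]
is nonempty. This set is closed and invariant, so it projects onto both $\Theta$ and
$M$. Fix $\theta_0\in\Theta$. The set $A=\{x:(\theta_0,x)\in Q\}$ is finite and
nonempty. Given $x_1,\dots,x_p\in M$, choose $\theta_i$ with $(\theta_i,x_i)\in Q$, and
then $g_n$ with $g_n\theta_i\to\theta_0$ for all $i$. Every limit point of
$(g_nx_i)_n$ lies in $A$. Hence $A$ is attracting.

\smallskip
By Lemma~\ref{lem:escape}(2), some limit of translates of $A$ lies in $M_0$.
\end{proof}

\begin{theorem}\label{thm:contract}
Let $U$ and $U'$ be open subsets of $M$, each containing an attracting set. Then
$g(M\setminus U)\subset U'$ for some $g\in G$.
\end{theorem}

\begin{proof}
Let $A\subset M_0$ be attracting. There are $h,h'\in G$ with $hA\subset U$ and
$h'A\subset U'$. Put $V=h^{-1}U\cap h'^{-1}U'$ and $B_1=M\setminus V$. It suffices to
find $g$ with $gB_1\subset V$, for then $h'gh^{-1}$ has the required property. We may
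assume that $B_1$ is nonempty.

Since $A\subset M_0\cap V$, the set $A\times B_1$ misses $E$. Choose a closed
neighborhood $B_0$ of $A$ with $(B_0\times B_1)\cap E=\emptyset$. Let $(x_j)$ be a
dense sequence in $M$. As $A$ is attracting, there are $g_n$ with
$x_1,\dots,x_n\in g_nB_0$. Then $\dist(y,g_nB_0)\to0$ for every $y\in M$. Pass to a
subsequence for which $g_nB_1$ converges to a compact set $F$. By (E3),
\[
F\subset E[y_1]\cup\dots\cup E[y_p]
\]
for some $y_1,\dots,y_p\in M$. The set $\{y:E[y]\subset V\}$ is open and contains $A$.
Some $f\in G$ therefore sends all the $y_i$ into it, and then $fF\subset V$. For large
$n$ we obtain $fg_nB_1\subset V$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The first assertion follows from Proposition~\ref{prop:attr} and
Theorem~\ref{thm:contract}. The rest is the ping-pong argument of
\cite{Mar,MM,SWY}. By Lemma~\ref{lem:escape}(3), there are four pairwise disjoint
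attracting sets. Surround them by pairwise disjoint open sets $U_+,U_-,V_+,V_-$ which
do not cover $M$. Choose $u,v\in G$ with $u(M\setminus U_-)\subset U_+$ and
$v(M\setminus V_-)\subset V_+$. Then also $u^{-1}(M\setminus U_+)\subset U_-$ and
$v^{-1}(M\setminus V_+)\subset V_-$. A point outside the four sets is moved into one of
them by every nonempty reduced word in $u,v$. So $u,v$ freely generate a free group
which acts faithfully on $M$. Finally, if $X$ has no invariant probability, this
applies to any minimal set in $X$.
\end{proof}

\section{Minimal sets without an invariant measure}

We now prove Theorems B and C. The proof of Theorem B uses only the existence of an
attracting set and the conclusion of Theorem~\ref{thm:contract}.

\subsection{Attracting sets of least cardinality.}
Let $r$ be the least cardinality of an attracting set, and let $Y$ be the family of
attracting sets with $r$ points. Put $\widetilde M=\{(x,Z):x\in Z\in Y\}$.

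\begin{lemma}\label{lem:Y}
The family $Y$ is compact and invariant. Moreover:
\begin{enumerate}
\item[(1)] there is $\varepsilon_0>0$ such that distinct points of a member of $Y$ are
at distance at least $\varepsilon_0$;
\item[(2)] for $A,Z_1,\dots,Z_p\in Y$ there are $g_n$ with $g_nZ_i\to A$ for all $i$;
\item[(3)] among any $r+1$ distinct points of $M$, some two lie in no common member
of $Y$;
\item[(4)] $\widetilde M$ is a minimal system.
\end{enumerate}
\end{lemma}

\begin{proof}
A limit of members of $Y$ is an attracting set with at most $r$ points, hence with
exactly $r$ points. This gives compactness and (1). For (2), move $\bigcup_iZ_i$ into
smaller and smaller neighborhoods of $A$. Each limit point of the translates of $Z_i$
is a member of $Y$ contained in $A$, so it equals $A$. In particular $Y$ is minimal.
For (3), move the given points so close to a member of $Y$ that two of them are at
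distance less than $\varepsilon_0$, and use (1).

Let $L$ be a minimal subset of $\widetilde M$. It projects onto $M$ and onto $Y$. Fix
$A\in Y$ and put $A_L=\{x:(x,A)\in L\}$. Given $x_1,\dots,x_p\in M$, choose $Z_i$ with
$(x_i,Z_i)\in L$, and take $g_n$ as in (2). All limit points of $(g_nx_i)_n$ lie in
$A_L$. Thus $A_L$ is attracting, and the choice of $r$ forces $A_L=A$. Hence
$L=\widetilde M$.
\end{proof}

For $x\in M$, the set $Y_x=\{Z\in Y:x\in Z\}$ is nonempty and compact. It depends upper
semicontinuously on $x$. The continuity points of an upper semicontinuous
compact-valued map form a residual set \cite{Fort}; denote this set by $\Omega$. It is
invariant. If $x_n\to x\in\Omega$, then each $Z\in Y_x$ is a limit of sets
$Z_n\in Y_{x_n}$. Call a member of $Y$ \emph{generic} if it is contained in $\Omega$.
Generic members exist by Lemma~\ref{lem:escape}(2). For $x\in\Omega$, define its
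\emph{block} to be
\[
T(x)=\bigcap_{Z\in Y_x}Z .
\]

\begin{proposition}\label{prop:blocks}
All blocks have the same cardinality $s$. For every $A\in Y$ and every
$y\in M\setminus A$, there is $Z\in Y_y$ with $|Z\setminus A|\le s$.
\end{proposition}

\begin{proof}
For $x\in\Omega$ and $F\in Y_x$, put $s(x,F)=\min\{|Z\cap F|:Z\in Y_x\}$.

\claim{1} The function $s(x,F)$ is constant. Take two pairs $(x,F)$ and $(x',F')$, and
let $Z\in Y_x$ attain the minimum for the first. By Lemma~\ref{lem:Y}(4), there are
$g_n$ with $g_n(x',F')\to(x,F)$. Choose $Z_n\in Y_{g_nx'}$ with $Z_n\to Z$. By
Lemma~\ref{lem:Y}(1), for large $n$ we have
\[
s(x',F')=s(g_nx',g_nF')\le|Z_n\cap g_nF'|\le|Z\cap F|=s(x,F).
\]
Symmetry proves the claim. Let $s$ be the constant value.

\claim{2} The second assertion holds for this $s$. Fix a generic $F\in Y$. Let $U_n$
and $U_n'$ be the open $1/n$-neighborhoods of $F$ and $A$. By
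Theorem~\ref{thm:contract}, choose $g_n$ with $g_n(M\setminus U_n)\subset U_n'$. As
$y\notin A$, we have $g_n^{-1}y\in U_n$ for large $n$. Along a subsequence,
$g_n^{-1}y\to f\in F$. Choose $Z_*\in Y_f$ with $|Z_*\cap F|=s$, and then
$Z_n\in Y_{g_n^{-1}y}$ with $Z_n\to Z_*$. For large $n$, at least $r-s$ points of $Z_n$
lie outside $U_n$, and $g_n$ sends them into $U_n'$. Any limit point $Z$ of $(g_nZ_n)$
belongs to $Y_y$. By Lemma~\ref{lem:Y}(1), it has at least $r-s$ points in $A$.

\claim{3} We have $|T(y)|=s$ for $y\in\Omega$. The inequality $|T(y)|\le s$ follows
from the definition of $s$. Write $T(y)=Z_1\cap\dots\cap Z_p$ with $Z_i\in Y_y$. By
Lemma~\ref{lem:escape}(3), some $A\in Y$ misses all the $Z_i$. Take $Z\in Y_y$ as in
Claim 2. For each $i$, the set $Z\cap Z_i$ has at least $s$ points by Claim 1, and it
is contained in $Z\setminus A$, which has at most $s$. Hence $Z\setminus A$ has $s$
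points and lies in every $Z_i$.
\end{proof}

If $x,x'\in\Omega$ and $x'\in T(x)$, then $Y_x\subset Y_{x'}$. So
$T(x')\subset T(x)$, and the two blocks are equal. It follows that every generic member
of $Y$ is a disjoint union of $q=r/s$ blocks.

\subsection{The covering and the extremely proximal pieces.}
Fix a generic $A\in Y$, with blocks $A_1,\dots,A_q$. Let $N$ be the closure of the
orbit of $A_1$ in the space of compact subsets of $M$, and put
\[
M^*=\{(x,T):x\in T\in N\}.
\]
By Lemma~\ref{lem:Y}(1), each member of $N$ has $s$ points, at mutual distances at
least $\varepsilon_0$. Hence the projection $M^*\to N$ is a covering with $s$ sheets.

\begin{lemma}\label{lem:Mstar}
The system $M^*$ is minimal. The fiber of $M^*\to M$ over a point $y\in\Omega$ is the
single point $(y,T(y))$.
\end{lemma}

\begin{proof}
The image of $M^*$ is closed and invariant, so it is all of $M$. Let $(y,T)\in M^*$.
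Write $T=\lim g_nA_1$ and $y=\lim z_n$ with $z_n\in g_nA_1$. Then $z_n\in\Omega$ and
$T(z_n)=g_nA_1$. If $y\in\Omega$, every $Z\in Y_y$ is a limit of sets
$Z_n\in Y_{z_n}$. These contain $g_nA_1$, so $T\subset Z$. Hence $T\subset T(y)$, and
equality holds by cardinality.

The same approximation shows that the fibers over $\Omega$ have dense union in $M^*$. A
nonempty closed invariant subset of $M^*$ projects onto $M$, so it contains all these
fibers. It is therefore equal to $M^*$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{lem:Mstar}, $M^*$ and $N$ are minimal, and $M^*\to M$ is almost
one-to-one. The space $N$ is infinite because $M$ is. Define closed sets
\[
N_i=\{T\in N:T\cup(A\setminus A_i)\in Y\},\qquad 1\le i\le q .
\]
Note that $A_i\in N_i$.

\claim{1} The sets $N_i$ cover $N$. Let $y\in\Omega\setminus A$. The block $T(y)$
misses $A$, since otherwise Lemma~\ref{lem:Mstar} would make it a block of $A$. By
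Proposition~\ref{prop:blocks}, some $Z\in Y_y$ satisfies $Z\setminus A=T(y)$. The set
$Z\cap A$ has $r-s$ points and contains the block of each of them. It therefore equals
$A\setminus A_i$ for some $i$, and $T(y)\in N_i$. These blocks $T(y)$ are dense in $N$
by Lemma~\ref{lem:escape}(1).

\claim{2} Points $T\in N_i$ and $T'\in N_j$ are proximal if and only if $i=j$. Suppose
that $i=j$. By Lemma~\ref{lem:Y}(2), there are $g_n$ sending both
$T\cup(A\setminus A_i)$ and $T'\cup(A\setminus A_i)$ to $A$ in the limit. We may assume
that $g_n(A\setminus A_i)$ converges to a set $C$. Then $g_nT$ and $g_nT'$ both
converge to $A\setminus C$.

Suppose instead that $i\ne j$, and that $g_nT$ and $g_nT'$ have a common limit
$T_\infty$. We may assume that $g_nA_l\to B_l$ for every $l$. The sets
\[
B=B_1\cup\dots\cup B_q,\qquad T_\infty\cup(B\setminus B_i),\qquad
T_\infty\cup(B\setminus B_j)
\]
all belong to $Y$. By cardinality the unions are disjoint, so $T_\infty$ misses $B$.
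For $t\in T_\infty$, any two of the $r+1$ points of $B\cup\{t\}$ lie in one of these
three sets. This contradicts Lemma~\ref{lem:Y}(3).

Consequently the $N_i$ are pairwise disjoint, hence clopen, and they are the classes of
the proximal relation. The group $G$ permutes them, and it does so transitively because
$N$ is minimal.

\claim{3} The stabilizer of $N_1$ acts extremely proximally on $N_1$. Let
$C\subset N_1$ be a nonempty proper closed set, and let $O\subset N_1$ be nonempty and
open. Choose $h\in G$ with $hA_1\in N_1\setminus C$. The remaining blocks of $hA$ lie
outside $N_1$. By Lemma~\ref{lem:Mstar}, a member of $N$ which meets $hA$ is one of its
blocks. Hence the compact set $C^\cup=\bigcup_{T\in C}T$ misses $hA$.

By Theorem~\ref{thm:contract}, there are $g_n$ sending $C^\cup$ into the
$1/n$-neighborhood of $A$. Passing to a subsequence, assume that $g_nN_1=N_j$ for a
fixed $j$. If $T_n\in C$, each limit point of $(g_nT_n)$ is a member of $N_j$ contained
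in $A$, so it is $A_j$. Thus $g_nC\to\{A_j\}$. Choose $h'\in G$ with $h'A_j\in O$. For
large $n$ we have $h'g_nC\subset O$, and $h'g_n$ then preserves $N_1$.

\smallskip
Finally, two points in the same fiber of $M^*\to M$ are proximal, since their image can
be moved arbitrarily close to a point of $\Omega$. By Claim 2 they lie over the same
$N_i$. The partition of $N$ therefore induces a partition of $M$ into $q$ nonempty
clopen sets, permuted by $G$. If $M$ is connected, then $q=1$.
\end{proof}

Suppose that $X$ is a regular curve and $G$ is countable. By \cite[Theorem A]{SWY}, a
finite orbit in $X$ would make $M$ equicontinuous and give it an invariant probability.
So there is no finite orbit, and by the same theorem $M$ is minimal for every subgroup
of finite index. The last paragraph of the proof then shows that $q=1$.

\subsection{Stationary measures.}
Let $G$ and $\mu$ be as in Theorem C. A probability $\nu$ on $M$ is
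\emph{$\mu$-stationary} if $\nu=\sum_g\mu(g)\,g\nu$. Let $\omega=(g_1,g_2,\dots)$ have
law $\mathbb P=\mu^{\mathbb N}$, put $w_n=g_1\cdots g_n$, and let $\tau$ be the shift.

We use the following classical facts; see \cite[Chapter 2]{BQ}. The stationary
probabilities form a nonempty compact convex set, and its distinct extreme points are
mutually singular. Each stationary $\nu$ has a measurable family of Furstenberg limit
measures $\nu_\omega$, with $\nu=\int\nu_\omega\,d\mathbb P$. For almost every
$\omega$, they satisfy
\[
\nu_\omega=g_1\nu_{\tau\omega},\qquad w_nh\nu\to\nu_\omega\quad\text{for all }h\in G .
\]
Here $\nu$ has no atoms, because its atoms of largest mass would form a finite
invariant set.

\begin{proof}[Proof of Theorem C]
For each $\omega$, choose a subsequence along which the graphs of $w_n|_M$ converge to
a relation $R$. By Corollary~\ref{cor:graphs} and Lemma~\ref{lem:escape}(2), there is
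$F\in Y$ such that $R[f]\times R[f]\subset E$ for all $f\in F$. These choices depend
only on $\omega$. Let $\nu$ be any stationary probability.

\claim{1} Almost surely, $\nu_\omega$ is concentrated on $\bigcup_{f\in F}R[f]$ and
gives positive mass to each $R[f]$. For $h\in G$, any limit point of
$(\mathrm{id},w_n)_*h\nu$ along the chosen subsequence is a probability on $R$ with
marginals $h\nu$ and $\nu_\omega$. By compactness, each $\sigma\in\overline{G\nu}$ is
the first marginal of a probability on $R$ with second marginal $\nu_\omega$.

Since $\nu(F)=0$, Theorem~\ref{thm:contract} gives a member of $\overline{G\nu}$
supported on $F$. By minimality of $\widetilde M$, for any prescribed $f\in F$ a limit
of its translates is supported on $F$ and has an atom at $f$. Taking this limit as
$\sigma$ proves the claim. In particular, $\supp\nu_\omega$ is covered by $r$ sets
$E[z]$, so it is nowhere dense.

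\claim{2} We have $\nu(M_0)=1$. By (E2), it is enough to show that $\nu(E[x])=0$ for
every $x$. Define
\[
p(y)=\mathbb P\bigl(\supp\nu_\omega\cap E[y]\neq\emptyset\bigr),\qquad y\in M.
\]
This function is upper semicontinuous, and $p(y)=\sum_g\mu(g)p(g^{-1}y)$. Suppose that
$\nu(E[x])>0$, so that $p(x)>0$. The conditional probability of the event defining
$p(x)$, given $g_1,\dots,g_n$, is $p(w_n^{-1}x)$. By L\'evy's zero-one law,
$\sup p=1$. The closed set $\{p=1\}$ is thus nonempty. It is invariant by the averaging
identity, so it is all of $M$. Letting $y$ range over a countable dense subset of
$M_0$, we find that $\supp\nu_\omega=M$ almost surely. This contradicts Claim 1.

\smallskip
It follows that $\nu_\omega(M_0)=1$ almost surely. By Claim 1, each $R[f]$ then meets
$M_0$. Since $R[f]\times R[f]\subset E$, it is a singleton. Hence
$\supp\nu_\omega=\bigcup_{f\in F}R[f]$ is a limit of the sets $w_nF$. It belongs to $Y$
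and does not depend on $\nu$. For two stationary probabilities, the limit measures
therefore have the same finite support almost surely, so the two probabilities have the
same null sets. There is thus only one extreme stationary probability, and uniqueness
follows.

Let $u_\omega$ be the uniform measure on the $r$ points of $\supp\nu_\omega$. Then
$u_\omega=g_1u_{\tau\omega}$. Hence $\int u_\omega\,d\mathbb P$ is stationary and equals
$\nu$. So $w_n\nu$ is the conditional expectation of $u_\omega$ given $g_1,\dots,g_n$,
and it converges to $u_\omega$ almost surely.
\end{proof}

\section{Models and examples}

\subsection{A Coxeter group acting on a rational curve.}
Let $\Gamma$ be the Coxeter group on generators $t_1,\dots,t_4$ in which $t_it_j$ has
order $m_{ij}$, where
\[
m_{12}=5,\qquad m_{23}=3,\qquad m_{13}=2,\qquad m_{14}=m_{24}=m_{34}=7 .
\]
The subgroup $\langle t_1,t_2,t_3\rangle$ is the full icosahedral group, and its
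elements of even length form a simple group of order $60$. Each of the other three
triples generates a cocompact hyperbolic triangle group.

\begin{lemma}\label{lem:cox}
Every action of $\Gamma$ on a dendrite or on a simplicial tree has a fixed point. Every
action of $\Gamma$ on the circle has finite image.
\end{lemma}

\begin{proof}
For trees this is Serre's argument \cite[Chapter I, \S6.5]{Serre}, which applies to
dendrites as follows. A finite group acting on a dendrite fixes a point
\cite[Section 5]{DM}. An involution fixing both ends of an invariant arc fixes the arc
pointwise, so the fixed set of each $t_i$ is a subcontinuum. These four subcontinua
meet pairwise, because every $\langle t_i,t_j\rangle$ is finite. By the Helly property
of dendrites \cite[Lemma 2.1]{DM}, they have a common point.

Finite groups of circle homeomorphisms are cyclic or dihedral. The simple group of
order $60$ therefore acts trivially, and $t_1,t_2,t_3$ have the same image. So the
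image of $\Gamma$ is a quotient of the finite group $\langle t_1,t_4\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem D]
The matrix $\bigl(-\cos(\pi/m_{ij})\bigr)$, where $m_{ii}=1$, has one positive definite
principal $3\times3$ submatrix, and the other three have signature $(2,1)$. Its
signature is thus $(3,1)$. By \cite[Theorems 2.1 and 3.1]{Vin}, it is the Gram matrix
of a polyhedron $P\subset\mathbb H^3$ whose faces correspond to the positive definite
principal submatrices. In particular $P$ has exactly one vertex in $\mathbb H^3$. The
group $\Gamma$ acts as a discrete reflection group with fundamental domain $P$. We call
the translates of $P$ \emph{tiles}, and the fixed planes of the reflections
\emph{walls}.

Let $\overline P$ be the closure of $P$ in the closed ball
$\mathbb H^3\cup S^2$. For $\xi\in\overline P\cap S^2$, the normals of the faces
through $\xi$ have a positive semidefinite Gram matrix. In our case every such
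principal submatrix is positive definite. The corresponding reflections thus generate a
finite group, and the translates of $\overline P$ under it cover a neighborhood of
$\xi$. Consequently $\Gamma$ acts properly and cocompactly on the open set
$\Gamma\overline P$. So $\Gamma$ is convex cocompact, and its limit set is
$\Lambda=S^2\setminus\Gamma\overline P$. In particular, $\Gamma$ has no parabolic
elements, and it is a hyperbolic group with boundary $\Lambda$. It is infinite, so by
Lemma~\ref{lem:cox} and Stallings' theorem it has one end. Hence $\Lambda$ is a
nondegenerate continuum, on which $\Gamma$ acts minimally.

For a wall $H$, let $\Lambda_H$ be the intersection of $\Lambda$ with the boundary
circle of $H$. The walls are locally finite in $\mathbb H^3$, so only finitely many of
these circles have diameter exceeding any given positive number.

\claim{1} The sets $\Lambda_H$ are pairwise disjoint. Suppose that the boundary circles
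of two distinct walls pass through $\xi\in S^2$. If the walls were disjoint, the product
of their reflections would be parabolic. They therefore meet in a geodesic ending at
$\xi$. This geodesic is a union of edges of tiles. Each edge has at most one endpoint in
$\mathbb H^3$, so one of these edges ends at $\xi$. Hence $\xi\in\Gamma\overline P$ and
$\xi\notin\Lambda$.

\claim{2} The set $\Lambda_0=\Lambda\setminus\bigcup_H\Lambda_H$ has a basis of
relatively clopen sets. Join an interior point of $P$ to $\xi\in\Lambda_0$ by a
geodesic ray. Since $\xi\notin\Gamma\overline P$, the ray does not end inside a single
tile, and so it crosses infinitely many walls. Their boundary circles miss $\Lambda_0$
and bound open discs containing $\xi$, with diameters tending to zero.

\smallskip
Let $X$ be obtained from $\Lambda$ by collapsing each nonempty $\Lambda_H$ to a point.
(Quotients of this kind occur as Bowditch boundaries; see \cite{Man}.) By Claim 1 and
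the diameter bound, the decomposition is upper semicontinuous. Thus $X$ is a continuum
with a minimal $\Gamma$-action. It is nondegenerate: no wall is $\Gamma$-invariant, so
Claim 1 excludes $\Lambda_H=\Lambda$.

The quotient map is closed, and it embeds $\Lambda_0$ as the complement of a countable
set in $X$. By Claim 2 and the separation theorem of dimension theory
\cite[Theorem 1.2.11]{Eng}, $X$ has a basis of open sets whose boundaries miss the
image of $\Lambda_0$. So $X$ is a rational curve.

The powers of a loxodromic element move every point of $X$, with at most one exception,
toward a single point. An invariant probability would therefore have an atom, which is
impossible for a minimal action on an infinite space. Together with
Lemma~\ref{lem:cox}, this proves the theorem.
\end{proof}

\subsection{Spirals.}
Identify the projective line with $\mathbb R/\mathbb Z$. Let $\Delta$ be the group of
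all lifts to $\mathbb R$ of elements of $\mathrm{PSL}_2(\mathbb Z)$. Fix $s,q\ge1$ and
an increasing homeomorphism $\rho\colon\mathbb R\to(0,1)$. The closure of the spiral
$t\mapsto\rho(t)e^{2\pi it/s}$ is a rational curve, consisting of the origin, the
spiral and the unit circle. The group $\Delta$ acts on it by fixing the origin, acting
on the spiral as on $\mathbb R$, and acting on the circle as on
$\mathbb R/s\mathbb Z$.

Join $q$ copies of this curve at their origins. The group
$\Delta^q\rtimes\mathbb Z/q\mathbb Z$ acts on the union. The $q$ circles form a minimal
set without an invariant probability. This set is an $s$-sheeted cover of a union of
$q$ projective lines, on each of which the stabilizer acts extremely proximally. Thus
both the covering and the partition in Theorem B occur. The common origin is a fixed
point, although the minimal set is not equicontinuous. By \cite[Theorem A]{SWY}, this
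cannot happen on a regular curve.

\subsection{A curve on which the alternative fails.}\label{subsec:join}
Let $G$ be a countable nonamenable group without nonabelian free subgroups \cite{Ol}.
It acts on a Cantor set $Z$ with no invariant probability \cite{GH}. The join $Z*Z$ is
a one-dimensional continuum with a diagonal $G$-action. Send each point of the second
copy of $Z$ to itself, and every other point of the join to its first coordinate. This
is an equivariant Borel map onto $Z$. Hence $Z*Z$ has no invariant probability.

\section{Consequences for a prescribed group}

By Theorem A, a group without nonabelian free subgroups preserves a probability on
every nonempty closed invariant subset of a Suslinian continuum. This applies, for
example, to all torsion groups and to all groups satisfying a law. Theorem B gives the
same conclusion for some groups which do contain free subgroups.

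\begin{proposition}\label{prop:commute}
Let $H$ and $H'$ be commuting groups of homeomorphisms of a Suslinian continuum, and
let $L$ be a nonempty closed set invariant under both. Then $H$ or $H'$ preserves a
probability measure on $L$.
\end{proposition}

\begin{proof}
Put $G=HH'$, and let $M\subset L$ be $G$-minimal. We may assume that $M$ has no
$G$-invariant probability, and apply Theorem B. Let $H_0\le H$ and $H_0'\le H'$ be the
finite-index subgroups preserving every $N_i$. They are normal in $G$. If one of them
acts trivially on $N_1$, then the corresponding group $H$ or $H'$ has a finite orbit in
$N$, hence in $M^*$ and in $M$. This proves the proposition in that case.

Suppose that $H_0$ acts nontrivially on $N_1$. Choose $h\in H_0$ and a nonempty open
set $U\subset N_1$ with $hU\cap U=\emptyset$. Let $C\subset N_1$ be finite, and let
$O\subset N_1\setminus C$ be nonempty and open. Some $g$ in the stabilizer of $N_1$
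sends $N_1\setminus U$ into $O$. Then $C\subset gU$, and so $ghg^{-1}C\subset O$. Hence
$H_0$ acts minimally and proximally on $N_1$. For $c\in H_0'$ and $x\in N_1$,
proximality of $x$ and $cx$ under $H_0$ produces a fixed point of $c$. The fixed set of
$c$ is closed and $H_0$-invariant, so it is all of $N_1$. Thus $H_0'$ acts trivially on
$N_1$.
\end{proof}

The next corollary and its proof extend those of \cite[Corollary 7.9]{SWY}; compare the
results on commuting subgroups in \cite{DM}.

\begin{corollary}\label{cor:wreath}
Let $G=D\wr T$ be a restricted wreath product, where $T$ is infinite and amenable. For
any action of $G$ on a Suslinian continuum, every nonempty closed invariant set $L$
supports an invariant probability.
\end{corollary}

\begin{proof}
Suppose that $L$ has none. Since $T$ is amenable, the base group $\bigoplus_TD$
preserves no probability on $L$. By compactness of $\mathcal P(L)$, neither does some
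finitely generated subgroup $H$ of the base. The same holds for every conjugate of $H$.
But $H$ involves only finitely many coordinates, so it commutes with one of its
conjugates. This contradicts Proposition~\ref{prop:commute}.
\end{proof}

\begin{question}
Which countable groups act on some Suslinian continuum without an invariant
probability?
\end{question}

By Theorem A it is necessary that the group contain $F_2$, and by
Corollary~\ref{cor:wreath} this is not sufficient. It is sufficient that the group act
on the circle or on a dendrite without an invariant probability, and by Theorem D this
is not necessary. We leave this question, and the related Question 8.3 of \cite{SWY},
open.

\end{document}
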